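\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{DEF}[equation]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

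\begin{document}

\title[Affinization of tame IARA's]{Extended affinization of tame invariant affine reflection algebras along group gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azam, Hosseini and Yousofzadeh proved that the extended affinization of a division invariant affine reflection algebra by a finite order automorphism is an invariant affine reflection algebra, under a centralizer condition (A4) and a condition (A5) on the zero root space. We consider tame algebras with indecomposable root system and a nonisotropic restricted root. For these we show that (A5) can be deleted and that the division property is needed only for nonisotropic roots. In finite rank, (A4) can be replaced by the weaker condition that the isotropic roots are fixed, after a finite dimensional enlargement of the toral subalgebra. The automorphism may be replaced by a grading by any abelian group. Without tameness, we find the necessary and sufficient substitute for (A5).
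\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Invariant affine reflection algebras (IARA's) were introduced by Neher \cite{N}. They include affine Kac--Moody algebras and extended affine Lie algebras (EALA's). Unlike these, they may have infinite dimensional root spaces, and their toral subalgebra $T$ may be much smaller than its centralizer $\fg_0$.

A basic source of such algebras is the affinization of Kac \cite[Chapter 8]{K}. Allison, Berman and Pianzola \cite[Theorem 3.63]{ABP} proved that the affinization of a tame EALA either has no nonisotropic roots or is a tame EALA. Their automorphism has finite order, preserves $T$ and the form, and satisfies a centralizer condition (A4). Tuples of commuting automorphisms of an EALA are treated by induction in \cite[Theorem 7.4]{AFI}. Azam, Hosseini and Yousofzadeh \cite[Section 6]{AHY} passed to division IARA's and to general coefficient algebras. Besides (A4), their main theorem requires that $\fg_0$ be abelian or that a further condition (A5) hold. For a finite dimensional simple Lie algebra over an algebraically closed field, one avoids (A4) by taking a Cartan subalgebra of the fixed point algebra; see Naoi \cite{Na} and, for general gradings, \cite[Theorem 6.1]{EK}. That method depends on the theory of reductive Lie algebras, which is not available for a general IARA.

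Our main result, Theorem \ref{main}, concerns a tame IARA with indecomposable root system, graded by an arbitrary abelian group, such that some restricted root is nonisotropic. It shows that the affinization is an IARA with no condition on $\fg_0$ and with no division property for isotropic roots. In finite rank it also dispenses with (A4). It is enough that the isotropic roots have degree zero, provided the toral subalgebra is enlarged by finitely many dimensions. For finite grading groups this condition follows from (A4) (Proposition \ref{weaker}), and it is strictly weaker (Example \ref{positive}). The ground field is any field of characteristic zero. Theorem \ref{criterion} covers division IARA's which need not be tame. It replaces (A5) by a necessary and sufficient condition, and it contains the main theorem of \cite{AHY}. Corollary \ref{eala} removes (A4) from the theorem of \cite{ABP} for automorphisms fixing the isotropic roots.

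Section 1 fixes terminology. In Section 2 we study the weight spaces of a toral subalgebra of degree zero. In Section 3 we show that the axiom (IA2) passes from nonisotropic roots to nonisolated isotropic roots; this eliminates (A5). In Section 4 we construct the enlarged toral subalgebra; this eliminates (A4). The affinization theorems are proved in Section 5. In Section 6 we show that the main theorem fails if one omits tameness, the remaining division property, finite rank, the condition on isotropic roots, or the existence of a nonisotropic restricted root.

\section{\bf Preliminaries}

The ground field $\F$ has characteristic zero. A \emph{toral pair} $(\fg,T)$ is a Lie algebra $\fg$ with a subalgebra $T$ for which there is a weight space decomposition $\fg=\bigoplus_{\alpha\in T^\star}\fg_\alpha$. Its \emph{root system} is $R=\{\alpha\mid\fg_\alpha\ne0\}$.

\begin{DEF}[{\cite[6.7]{N}}]
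A toral pair $(\fg,T)$ with $\fg\neq0$ is an \emph{IARA} if the following hold.
\begin{itemize}
\item[(IA1)] $\fg$ carries a nondegenerate invariant symmetric bilinear form, this form is nondegenerate on $T$, and each $\alpha\in R$ equals $(t_\alpha,\cdot)$ for some $t_\alpha\in T$.
\item[(IA2)] If $0\neq\alpha\in R$, then $0\ne[x,y]\in T$ for some $x\in\fg_\alpha$ and $y\in\fg_{-\alpha}$.
\item[(IA3)] If $(t_\alpha,t_\alpha)\ne0$, then the elements of $\fg_\alpha$ are locally ad-nilpotent.
\end{itemize}
It is \emph{division} if every nonzero $x\in\fg_\alpha$ can be used in (IA2). We call it \emph{weakly division} if this holds whenever $(t_\alpha,t_\alpha)\ne0$. It is \emph{split} if $\fg_0=T$; a split IARA is division.
\end{DEF}

We identify $\alpha$ with $t_\alpha$, so that $R\sub T$. For $S\sub T$, let $S^\times$ be the set of nonisotropic elements of $S$. We call $S$ \emph{indecomposable} if $S^\times$ is not a union of two nonempty orthogonal subsets. Put
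\[
R^0=R\setminus R^\times,\qquad V=\operatorname{span}_\Q R,\qquad V^0=\{v\in V\mid (v,V)=0\}.
\]
The \emph{rank} of $R$ is $\dim_\Q V/V^0$. The \emph{core} $\fg_c$ is the subalgebra generated by the $\fg_\alpha$ with $\alpha\in R^\times$. It contains $R^\times$ and is therefore perfect. By invariance of the form,
\begin{equation}\label{perp}
(C_\fg(\fg_c),\fg_c)=0.
\end{equation}
The algebra $\fg$ is \emph{tame} if $C_\fg(\fg_c)\sub\fg_c$.

The root system of an IARA is an affine reflection system \cite[Theorem 6.8]{N}. Together with the theory of locally finite root systems \cite[Section 4]{LN}, this gives the following.

\begin{thm}\label{roots}
Let $(\fg,T)$ be an IARA.

(i) $R^0\sub V^0$, the set $R$ is stable under the reflections $w_\alpha$, $\alpha\in R^\times$, and its image $\bar R$ in $V/V^0$ is a locally finite root system. In particular, $2(\beta,\alpha)/(\alpha,\alpha)\in\{0,\pm1,\dots,\pm4\}$ for $\alpha\in R^\times$ and $\beta\in R$.

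(ii) If $S$ is a connected component of $R^\times$ and $\alpha\in S$, then $(\cdot,\cdot)/(\alpha,\alpha)$ is rational valued and positive semidefinite on $\operatorname{span}_\Q S$.
\end{thm}

By (i), $\ad v$ has finitely many eigenvalues for each $v\in V$. Hence an eigenvector $z$ of $\ad v$ with nonzero eigenvalue is ad-nilpotent, and $\exp\ad z$ is an isometric automorphism of $\fg$. For every $\fsl_2$-triple $(e,h,f)$ used below, $\ad h$ is diagonalizable with finitely many eigenvalues. So $\fg$ and its submodules are direct sums of finite dimensional simple $\fsl_2$-modules, and we use their structure freely.

\section{\bf Gradings and admissible subalgebras}

Let $(\fg,T)$ be an IARA and let $\fg=\bigoplus_{\gamma\in\Gamma}\fg^\gamma$ be a grading by an abelian group $\Gamma$. Write $\pi:\fg\to\fg^0$ for the projection, and put $T^\gamma=T\cap\fg^\gamma$. We keep the labels of \cite{AHY} for the following conditions.
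\begin{itemize}
\item[(A2)] $T=\bigoplus_\gamma T^\gamma$.
\item[(A3)] $(\fg^\gamma,\fg^{\gamma'})=0$ unless $\gamma+\gamma'=0$.
\item[(A4)] $C_{\fg^0}(T^0)\sub\fg_0$.
\end{itemize}
In \cite{AHY}, $\Gamma=\Z_m$ and the $\fg^\gamma$ are the eigenspaces of an automorphism of period $m$. We always assume (A3). The other two conditions are assumed only where stated.

\begin{DEF}
A subspace $H\sub T\cap\fg^0$ is \emph{admissible in $T$} if
\begin{itemize}
\item the form is nondegenerate on $H$,
\item there is a map $p:V\to V\cap H$ with $(v-p(v),H)=0$ for all $v\in V$,
\item the isotropic elements of $p(R)$ lie in $V^0$.
\end{itemize}
\end{DEF}

The map $p$ is unique and $\Q$-linear. By Theorem \ref{roots}, the third condition is automatic when $R$ is indecomposable.

\begin{lem}\label{average}
Assume (A2). For $\alpha\in R$, the element $\pi(\alpha)$ is the average of finitely many roots of the same length as $\alpha$. Moreover, $T^0$ is admissible in $T$, with $p=\pi|_V$.
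\end{lem}

\begin{proof}
Let $\bar\F$ be an algebraic closure of $\F$. The group $G=\operatorname{Hom}(\Gamma,\bar\F^\times)$ separates the points of $\Gamma$. It acts on $\fg\otimes\bar\F$ by isometric automorphisms, with fixed space $\fg^0\otimes\bar\F$. It stabilizes $T\otimes\bar\F$, so it permutes the roots and the root spaces. Every vector lies in a finite dimensional $G$-stable subspace, so the orbit $O$ of $\alpha$ is finite. The average of $O$ is fixed by $G$, and $\pi$ is constant on $O$. Hence this average is $\pi(\alpha)$.

The first two conditions for admissibility now follow from (A3). If $\alpha\in R^0$, then $\pi(\alpha)\in V^0$. Otherwise, $(\cdot,\cdot)/(\alpha,\alpha)$ is positive semidefinite on the $\Q$-span of the components of $R^\times$ meeting $O$. This span is orthogonal to all remaining roots, so its isotropic vectors lie in $V^0$.
\end{proof}

Let $H$ be admissible in $T$. Then $(\fg,H)$ is a toral pair with root system $R_H=p(R)$ and root spaces $\fg_{[\beta]}=\bigoplus_{p(\alpha)=\beta}\fg_\alpha$. These spaces are $\Gamma$-graded, because $H\sub\fg^0$. Set
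\[
\fg_{(\beta,\gamma)}=\fg_{[\beta]}\cap\fg^\gamma,\qquad
\Sigma=\{(\beta,\gamma)\mid\fg_{(\beta,\gamma)}\ne0\},
\]
and let $\Sigma^\times$ consist of the $(\beta,\gamma)\in\Sigma$ with $\beta\in R_H^\times$. The form pairs $\fg_\xi$ nondegenerately with $\fg_{-\xi}$, so $\Sigma=-\Sigma$. For $\xi=(\beta,\gamma)$, $x\in\fg_\xi$ and $y\in\fg_{-\xi}$, invariance gives
\begin{equation}\label{bracket}
[x,y]\in H\ \Longrightarrow\ [x,y]=(x,y)\beta.
\end{equation}

\begin{DEF}
Let $\xi=(\beta,\gamma)\in\Sigma$. An element $x\in\fg_\xi$ is \emph{invertible} if there is $y\in\fg_{-\xi}$, called an \emph{inverse} of $x$, with $(x,y)=1$ and $[x,y]=\beta$. We call $\xi$ \emph{invertible} if $\fg_\xi$ contains an invertible element.
\end{DEF}

If $0\neq[x,y]\in H$ for some $y\in\fg_{[-\beta]}$, then $x$ is invertible: take the component of $y$ of degree $-\gamma$ and use \eqref{bracket}. If $\xi\in\Sigma^\times$, an invertible $x\in\fg_\xi$ belongs to an $\fsl_2$-triple $(x,2\beta/(\beta,\beta),f)$ with $f\in\fg_{-\xi}$.

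The next lemma extends the computations of \cite[Section 4]{AHY} to arbitrary gradings.

\begin{lem}\label{A4}
Assume (A2) and (A4), and take $H=T^0$. Let $x\in\fg_\xi$ have components $x_\alpha\in\fg_\alpha$. If $0\neq[x_\alpha,y']\in T$ for some $\alpha\in R$ and $y'\in\fg_{-\alpha}$, then $x$ is invertible. In particular, if $\fg$ is weakly division and $\xi\in\Sigma^\times$, every nonzero element of $\fg_\xi$ is invertible.
\end{lem}

\begin{proof}
Let $\xi=(\beta,\gamma)$, so that $\beta=\pi(\alpha)$. As in \eqref{bracket}, we may scale $y'$ so that $(x_\alpha,y')=1$ and $[x_\alpha,y']=\alpha$. Let $y\in\fg_{-\xi}$ be the component of $y'$ of degree $-\gamma$. Then $(x,y)=(x,y')=1$.

Let $z\in\fg_{(0,0)}$. Then $[z,x]$ has degree $\gamma$, and by (A4) its component in $\fg_\alpha$ is $[z,x_\alpha]$. Thus
\[
(z,[x,y])=([z,x],y')=([z,x_\alpha],y')=(z,\alpha)=(z,\beta).
\]
The form is nondegenerate on $\fg_{(0,0)}$, so $[x,y]=\beta$. For the last assertion, note that $(\alpha,\beta)=(\beta,\beta)\ne0$ forces $\alpha\in R^\times$.
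\end{proof}

\section{\bf Isotropic roots and tameness}

In this section $H$ is admissible in $T$. We call $\eta\in\Sigma\setminus\Sigma^\times$ \emph{isolated} if $\eta+\xi\notin\Sigma$ for all $\xi\in\Sigma^\times$.

\begin{pro}\label{string}
If all elements of $\Sigma^\times$ are invertible, then so is every nonisolated $\eta\in\Sigma\setminus\Sigma^\times$.
\end{pro}

\begin{proof}
Write $\eta=(\delta,\kappa)$ and choose $\xi=(\beta,\gamma)\in\Sigma^\times$ with $\eta+\xi\in\Sigma$. Since $\ad\beta$ has finitely many eigenvalues, there is a largest $k\ge1$ with $\theta:=\eta+k\xi\in\Sigma$. As $\delta\in V^0$, we have $\theta\in\Sigma^\times$.

Choose $a\in\fg_\theta$ with an inverse $a'$, and an $\fsl_2$-triple $(e,h,f)$ with $e\in\fg_\xi$, $f\in\fg_{-\xi}$ and $h=2\beta/(\beta,\beta)$. Put $E=\ad e$ and $F=\ad f$. Then $Ea=0=Fa'$ and $[h,a]=2ka$. Set
\[
x=F^ka\in\fg_\eta,\qquad y=E^ka'\in\fg_{-\eta}.
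\]
Since $E^kF^ka$ is a nonzero multiple of $a$, we have $(x,y)=(-1)^k(E^kF^ka,a')\ne0$.

We claim that every $[F^ia,E^ja']$ lies in the subalgebra $\mathfrak p=H+\F e+\F f$. For $j=0$ this holds because $[F^ia,a']=F^i[a,a']$. The induction step is
\[
[F^ia,E^{j+1}a']=E[F^ia,E^ja']-[EF^ia,E^ja'],
\]
where $EF^ia$ is zero for $i=0$ and is a multiple of $F^{i-1}a$ for $i>0$. Hence $[x,y]\in\mathfrak p\cap\fg_{[0]}=H$. By \eqref{bracket}, $x$ is invertible.
\end{proof}

For EALA's, statements of the following kind go back to \cite[Section 3]{ABP}.

\begin{pro}\label{core}
Suppose that $R$ is indecomposable and $R_H^\times\ne\emptyset$.

(i) $R_H$ is indecomposable, and $\fg_c$ is generated by the $\fg_\xi$ with $\xi\in\Sigma^\times$.

(ii) If $\fg$ is tame, then $\Sigma$ has no isolated elements.
\end{pro}

\begin{proof}
(i) Let $S$ be a connected component of $R_H^\times$, and let $\mathfrak c$ be the subalgebra generated by the $\fg_{[\beta]}$ with $\beta\in S$. If $\beta\in S$ and $\beta'\in R_H\setminus S$, then $(\beta+\beta',\beta)=(\beta,\beta)\neq0$. So $\beta+\beta'$ lies in $S$ if it lies in $R_H$. It follows that $\mathfrak c$ is an ideal.

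A root $\alpha$ with $p(\alpha)\in R_H^\times$ is nonisotropic, since $(\alpha,p(\alpha))\ne0$. Thus $\mathfrak c\sub\fg_c$, and $\fg_\alpha\sub\mathfrak c$ for some $\alpha\in R^\times$. For any such $\alpha$, (IA2) gives $\alpha\in\mathfrak c$, and then $\fg_{\alpha'}\sub\mathfrak c$ whenever $(\alpha,\alpha')\ne0$. As $R$ is indecomposable, $\mathfrak c=\fg_c$. An element $\beta'\in R_H^\times\setminus S$ would centralize $\mathfrak c$ but not $\fg_{[\beta']}\sub\fg_c$. Hence $S=R_H^\times$.

(ii) If $\eta$ is isolated, so is $-\eta$. By (i) and tameness, $\fg_{\pm\eta}\sub C_\fg(\fg_c)\sub\fg_c$. Then \eqref{perp} gives $(\fg_\eta,\fg_{-\eta})=0$, a contradiction.
\end{proof}

The last result of this section explains the hypothesis of the next one. A related observation for automorphisms of prime order appears at the end of \cite[Section 6]{AHY}.

\begin{pro}\label{weaker}
Let $\fg$ be tame and weakly division, with $R$ indecomposable. If $\Gamma$ is finite, (A2) and (A4) hold, and $\pi(R)^\times\ne\emptyset$, then $R^0\sub T^0$.
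\end{pro}

\begin{proof}
Take $H=T^0$, and fix $\alpha\in R$ with $\beta=\pi(\alpha)$ nonisotropic. If $0\ne x\in\fg_{(\beta,\gamma)}$, then Lemma \ref{A4} and $\fsl_2$-theory give
\[
\fg_{(\beta,\gamma)}=[x,\fg_{(0,0)}]\sub[x,\fg_0].
\]
As $\Gamma$ is finite, only finitely many roots are mapped to $\beta$ by $\pi$.

Let $\delta\in R^0$. The set of $\alpha'\in R^\times$ with $\alpha'+\delta\in R$ is nonempty, by Proposition \ref{core}(ii) for the trivial grading and $H=T$. It is stable under reflections, so its span contains $R^\times$ by indecomposability. Choose such an $\alpha'$ with $(\alpha,\alpha')\ne0$. Then $w_{\alpha'}w_{\alpha'+\delta}$ translates $\alpha+V^0$ by a nonzero integer multiple of $\delta$.

Consequently, for each $\mu\in\operatorname{span}_\Q R^0$ there is $n\geq1$ with $\alpha+\Z n\mu\sub R$. By Lemma \ref{average}, this applies to $\mu=\delta-\pi(\delta)$. All the resulting roots are mapped to $\beta$, so $\mu=0$.
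\end{proof}

\section{\bf Weakly division IARA's and gradings}

In this section $(\fg,T)$ is weakly division, (A2) holds, and so does the following condition.
\begin{itemize}
\item[(B)] $R$ is indecomposable of finite rank, and $R^0\sub T^0$.
\end{itemize}
Scaling the form affects neither admissibility nor invertibility. So we may assume that the form is rational valued and positive semidefinite on $V$.

Lift a base of the finite root system $\bar R$ to roots $\alpha_1,\dots,\alpha_l$. If a root $\alpha$ has positive image in $\bar R$, then $(\alpha,\alpha_i)>0$ for some $i$, and so $\alpha-\alpha_i\in R$. Induction on the height gives $V=\operatorname{span}_\Q R^0+\sum_i\Q\alpha_i$. Hence $V^0=\operatorname{span}_\Q R^0\sub T^0$.

Consider the pairs $(g,H)$ in which $g$ is an isometric automorphism of $\fg$ fixing $T^0$ pointwise, $H$ is admissible in $g(T)$, and
\[
T^0\sub H\sub T^0+\operatorname{span}_\F g(V).
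\]
We do not require $g(T)$ to be graded. By Lemma \ref{average}, $(\mathrm{id},T^0)$ is such a pair. For each pair, $g(V^0)=V^0\sub H$. So the kernel $N$ of $p:g(V)\to H$ meets $V^0$ trivially. Thus $N$ is finite dimensional, and the form is positive definite on it.

\begin{DEF}
We call $H$ \emph{saturated} if it occurs in a pair $(g,H)$ for which $\dim_\Q N$ is as small as possible.
\end{DEF}

Saturated subalgebras exist, and they satisfy $\dim H/T^0<\infty$. Fix such a pair $(g,H)$. Put $T'=g(T)$, $R'=g(R)$ and $V'=g(V)$, and write $\fg'_\alpha$ for the root spaces of $T'$. The IARA $(\fg,T')$ is isomorphic to $(\fg,T)$.

Since $N$ is orthogonal to $H$ and the form is nondegenerate on $H$, we have $H=T^0+\operatorname{span}_\F R_H$. If $R_H^\times$ is empty, then $R_H\sub V^0\sub T^0$. Therefore
\begin{equation}\label{empty}
R_H^\times=\emptyset\ \Longrightarrow\ H=T^0\ \text{ and }\ \pi(R)^\times=\emptyset.
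\end{equation}

Let $\CG$ be the group of isometric automorphisms of $\fg$ which fix $H$ pointwise. It stabilizes each $\fg_{[\beta]}$.

\begin{lem}\label{max}
If $h\in\fg^0$ and $\varphi(h)\in V'$ for some $\varphi\in\CG$, then $h\in H$.
\end{lem}

\begin{proof}
Put $v=\varphi(h)-p(\varphi(h))\in N$, and suppose that $v\ne0$. Then $(v,v)>0$, so the form is nondegenerate on $H\oplus\F v$. The orthogonal projection of $V'$ to this space is
\[
v'\longmapsto p(v')+\frac{(v',v)}{(v,v)}\,v.
\]
It takes values in $V'$ and has kernel $N\cap v^\perp$. Hence $H+\F h=\varphi^{-1}(H\oplus\F v)\sub\fg^0$ is admissible in $\varphi^{-1}g(T)$, which contradicts the minimality of $\dim N$. So $\varphi(h)\in H$, and $h=\varphi(h)$.
\end{proof}

The next lemma is a Lie algebra analogue of diagonalization in Jordan pairs \cite{L}. Its proof uses the familiar reduction to the slice $e+\ker\ad f$.

\begin{lem}\label{diagonal}
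Let $\beta\in R_H^\times$ and $0\ne w\in\fg_{[\beta]}$, and suppose $(\ad w)^3\fg_{[-\beta]}=0$. Then there is an $\fsl_2$-triple $(w,h,y)$ with $y\in\fg_{[-\beta]}$ and $\varphi(h)\in V'$ for some $\varphi\in\CG$.
\end{lem}

\begin{proof}
Consider the expressions
\[
\varphi(w)=e_1+\dots+e_r+a,\qquad\varphi\in\CG,
\]
of the following kind. There are pairwise commuting $\fsl_2$-triples $(e_i,h_i,f_i)$ with
\[
e_i\in\fg'_{\alpha_i},\quad f_i\in\fg'_{-\alpha_i},\quad h_i=2\alpha_i/(\alpha_i,\alpha_i),\quad p(\alpha_i)=\beta,
\]
and $a$ lies in their common centralizer $M$. There is such an expression with $r=0$. The $\alpha_i$ are pairwise orthogonal, so $r$ is at most the rank. Take $r$ maximal. If $a=0$, then $h=\varphi^{-1}(\sum h_i)$ and $y=\varphi^{-1}(\sum f_i)$ are as required.

Suppose $a\neq0$. The subalgebra $M$ is stable under $\ad T'$, and $\ad a$ agrees with $\ad\varphi(w)$ on $M$. Hence
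\begin{equation}\label{cube}
(\ad a)^3(M\cap\fg_{[-\beta]})=0.
\end{equation}
Among the roots of $T'$ at which $a$ has a nonzero component, choose $\alpha$ of maximal length, and let $e\in M$ be that component. The root $\alpha$ is nonisotropic. So there is an $\fsl_2$-triple $(e,h,f)$ with $f\in\fg'_{-\alpha}$ and $h=2\alpha/(\alpha,\alpha)$.

Since $[h_i,e]=0$, we have $(\alpha,\alpha_i)=0$, so $h\in M$. If $s$ belongs to one of the $r$ triples, then $[s,f]$ has weight $-2$ for $\ad h$ and is killed by $\ad e$. So $[s,f]=0$, and $f\in M$.

If $\alpha'\ne\alpha$ is another root occurring in $a$, then $0\ne\alpha-\alpha'\in N$. Thus
\[
0<(\alpha-\alpha',\alpha-\alpha')\le2(\alpha,\alpha)-2(\alpha,\alpha'),
\]
that is, $(\alpha',h)<2$. Therefore $a=e+\sum_{j\le1}a_j$, where $a_j$ has weight $j$.

Both summands of $M=[e,M]\oplus\ker(\ad f|_M)$ are stable under $\ad T'$. So $a_j=[e,z]+a_j'$, where $[f,a'_j]=0$ and $z\in M\cap\fg_{[0]}$ has weight $j-2<0$. The automorphism $\exp\ad z$ lies in $\CG$ and fixes the $r$ triples. It replaces $a_j$ by $a_j'$ and leaves the components of higher weight unchanged. There are only finitely many weights. Doing this for $j=1,0,-1,\dots$, we may therefore assume that
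\[
a=e+\sum_{j\le0}a_j,\qquad[f,a_j]=0\ \text{ for all }j.
\]
Now $[a,f]=h$ and $(\ad a)^2f=-2e-\sum_jja_j$. Suppose that $j$ is the largest negative index with $a_j\neq0$. Then the component of weight $j+2$ of $(\ad a)^3f$ is $(2-j)[e,a_j]\ne0$, contrary to \eqref{cube}. Hence $a=e+a_0$. The element $a_0$ has weight zero and commutes with $f$, so it commutes with $e$. This contradicts the maximality of $r$.
\end{proof}

\begin{lem}\label{jordan}
If the element $w$ of Lemma \ref{diagonal} is homogeneous, it is invertible.
\end{lem}

\begin{proof}
We use Kostant's conjugacy argument \cite{Ko}. Let $w\in\fg^\gamma$, and take $(w,h,y)$ as in Lemma \ref{diagonal}. Let $y'$ be the component of $y$ of degree $-\gamma$, and put $h'=[w,y']=\pi(h)$. Then $[h',w]=2w$. So $h'-h$ lies in both the kernel and the image of $\ad w$. Hence $h'=h+\sum_{j>0}n_j$, where $n_j\in\fg_{[0]}$ has weight $j$ for $\ad h$.

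If $n_j$ is the lowest nonzero term, then $\exp\ad(n_j/j)\in\CG$ removes it and otherwise changes only higher terms. Repeating this, we see that $h'$ is $\CG$-conjugate to $h$. Lemma \ref{max} gives $0\ne[w,y']=h'\in H$.
\end{proof}

We come to the main result of this section. The passage from $x$ to $X^3f$ in its proof is a form of Kostrikin's descent \cite{Ks}. The last step is modeled on invertibility criteria for structurable algebras; cf.\ \cite{AH}.

\begin{thm}\label{division}
If $H$ is saturated and $\xi\in\Sigma^\times$, then every nonzero $x\in\fg_\xi$ is invertible.
\end{thm}

\begin{proof}
Let $\xi=(\beta,\gamma)$. Put $L_k=\fg_{[k\beta]}$, $L=\bigoplus_{k\in\Z}L_k$ and $d=\beta/(\beta,\beta)$, so that $\ad d$ acts as $k$ on $L_k$. Let $n$ be maximal with $L_n\neq0$. By Lemma \ref{jordan}, all nonzero homogeneous elements of $L_{\pm n}$ are invertible. So we may assume $n>1$. Then $2d/n$ is the middle element of an $\fsl_2$-triple. Its eigenvalue $2/n$ on $L_1$ is an integer, so $n=2$.

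All operators below act on $L$. Put $X=\ad x$, so that $X^5=0$. If $X^3L_{-1}=0$, Lemma \ref{jordan} applies. Otherwise $(L_{-1},X^3L_{-2})\ne0$ by invariance, and we can choose a homogeneous $f\in L_{-2}$ with $X^3f\ne0$. Put $F=\ad f$. Then $F^3=0$, and for $t\in\F$,
\begin{equation}\label{exp}
\ad(e^{tX}f)=e^{tX}Fe^{-tX}.
\end{equation}

Suppose $X^4f=0$, and put $w=X^3f\in L_1$. The coefficient of $t^9$ in the cube of \eqref{exp} gives $(\ad w)^3=0$. By Lemma \ref{jordan}, $w$ belongs to an $\fsl_2$-triple in $L$ with middle element $2d$. Then $(\ad w)^4$ is injective on $L_{-2}\ne0$, which is absurd. Hence $u:=X^4f$ is nonzero.

Both $u$ and $f$ are homogeneous. So there are $u'\in L_{-2}$ and $f'\in L_2$ with
\[
[u,u']=d=[f',f].
\]
In particular, $(\ad u)^2$ is injective on $L_{-2}$, and $F^2$ is injective on $L_2$. The coefficient of $t^8$ in the square of \eqref{exp} gives
\[
(\ad u)^2=X^4F^2X^4.
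\]
Thus $X^4$ is injective on $L_{-2}$. Applying the identity to $u'$, we get $X^4F^2X^4u'=-2u=X^4(-2f)$. So $F^2X^4u'=-2f=F^2f'$, and $X^4u'=f'$. Finally, put
\[
y=\sum_{k=0}^3(-1)^{k+1}[X^kf,X^{3-k}u']\in L_{-1}.
\]
By the Leibniz rule, $Xy$ is a telescoping sum:
\[
[x,y]=[X^4f,u']-[f,X^4u']=[u,u']-[f,f']=2d.
\]
This is a nonzero element of $H$, so $x$ is invertible.
\end{proof}

In the split case over an algebraically closed field, classical arguments give more.

\begin{pro}\label{split}
If $\F$ is algebraically closed, $\fg_0=T$, and $H$ is saturated, then $C_{\fg^0}(H)=H$.
\end{pro}

\begin{proof}
The set $\Phi=R\cap\ker\pi$ is a finite root system, and the nonisotropic root spaces of $\fg$ are one dimensional. So $C_\fg(T^0)=Z\oplus\fs$, where $Z\sub T$ is the center and the derived algebra $\fs$ is finite dimensional and semisimple, with root system $\Phi$. Both summands are graded, and $T^0\sub Z$. Hence $C_{\fg^0}(T^0)=T^0\oplus\fs^0$, and $H=T^0\oplus\fh$ with $\fh=H\cap\fs$. Since $g(\fs)=\fs$, the space $T'\cap\fs$ is a Cartan subalgebra of $\fs$ containing $\fh$. We must show that $\fm:=C_{\fs^0}(\fh)$ equals $\fh$.

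Let $z\in\fm$ be semisimple, with rational eigenvalues on $\fs$. By conjugacy of Cartan subalgebras in the reductive algebra $C_\fs(\fh)$, a product of exponentials of its root vectors maps $z$ into $T'\cap\fs$. This product lies in $\CG$, and the image of $z$ lies in $\operatorname{span}_\Q g(\Phi)$. By Lemma \ref{max}, $z\in\fh$.

If $z\in\fm$, every derivation of $\fs$ which is a polynomial in $\ad z$ without constant term has the form $\ad z'$ with $z'\in\fm$. So $\fm$ contains the Jordan components of its elements. Expanding eigenvalues in a $\Q$-basis of $\F$, we also see that each semisimple element of $\fm$ is a linear combination of semisimple elements of $\fm$ with rational eigenvalues. Thus it lies in $\fh$, which is central in $\fm$.

By Engel's theorem, $\fm$ is nilpotent. By Lie's theorem, its elements which are nilpotent in $\fs$ are orthogonal to $\fm$ for the Killing form of $\fs$. That form is nondegenerate on $\fm$, because $\fm$ is the neutral component of a grading of $\fs$. So these elements vanish, and $\fm=\fh$.
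\end{proof}

\section{\bf Extended affinization}

We recall the construction of \cite[Section 6]{AHY}, with $\Gamma$ in place of $\Z_m$. Fix a torsion free abelian group $\Lambda$ and an epimorphism $\rho:\Lambda\to\Gamma$, written $\lambda\mapsto\bar\lambda$. Let $\CA=\bigoplus_\lambda\CA^\lambda$ be a unital commutative associative $\Lambda$-graded algebra in which every $\CA^\lambda$ contains a unit. Let $\epsilon$ be a graded nondegenerate invariant symmetric bilinear form on $\CA$ with $\epsilon(1,1)\ne0$. These data are fixed throughout the section.

Put $\CV=\F\otimes_\Z\Lambda$, and let $\CV^\dag\sub\CV^\star$ be spanned by the coordinate functions of a basis of $\CV$ contained in $\Lambda$. The \emph{extended affinization} of $\fg$ is
\[
\hat\fg=\tilde\fg\oplus\CV\oplus\CV^\dag,\qquad
\tilde\fg=\bigoplus_{\lambda\in\Lambda}\fg^{\bar\lambda}\otimes\CA^\lambda.
\]
Here $\CV$ is central, $\CV^\dag$ is abelian, and for $a\in\CA^\lambda$ and $d\in\CV^\dag$,
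\[
[d,x\otimes a]=d(\lambda)\,x\otimes a,\qquad
[x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\epsilon(a,b)\lambda.
\]
The form on $\hat\fg$ is the orthogonal sum of $(\cdot,\cdot)\otimes\epsilon$ on $\tilde\fg$ and the natural pairing on $\CV\oplus\CV^\dag$. It is invariant and nondegenerate. For $H\sub\fg^0$, put
\[
\hat H=(H\otimes1)\oplus\CV\oplus\CV^\dag.
\]

\begin{lem}\label{lift}
Let $H$ be admissible in $T$. Then $(\hat\fg,\hat H)$ is a toral pair satisfying (IA1) and (IA3), with root system
\begin{equation}\label{hatR}
\hat R=\{\beta+\lambda\mid(\beta,\bar\lambda)\in\Sigma\}\cup\{0\}.
\end{equation}
This set is indecomposable if $R_H$ is. If every element of $\Sigma$ is invertible, then (IA2) holds. The converse is true when $\CA^0=\F$.
\end{lem}

\begin{proof}
The weight spaces of $\hat H$ are
\begin{equation}\label{spaces}
\hat\fg_{\beta+\lambda}=\fg_{(\beta,\bar\lambda)}\otimes\CA^\lambda\quad(\beta+\lambda\ne0),\qquad
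\hat\fg_0=(\fg_{(0,0)}\otimes\CA^0)\oplus\CV\oplus\CV^\dag.
\end{equation}
The root $\beta+\lambda$ is represented by $\epsilon(1,1)^{-1}\beta\otimes1+\lambda$. So (IA1) holds, and
\[
(\beta+\lambda,\beta'+\lambda')=(\beta,\beta')/\epsilon(1,1).
\]
This gives the assertion on indecomposability. It also gives (IA3), since $(\beta,R_H)$ is a finite set.

For $x\in\fg_{(\beta,\bar\lambda)}$, $y\in\fg_{(-\beta,-\bar\lambda)}$ and a unit $a\in\CA^\lambda$, we have
\[
[x\otimes a,y\otimes a^{-1}]=[x,y]\otimes1+(x,y)\epsilon(1,1)\lambda.
\]
Let $\beta+\lambda\ne0$. By \eqref{bracket}, this bracket is a nonzero element of $\hat H$ exactly when $[x,y]\in H$ and $(x,y)\ne0$. This proves the sufficiency. If $\CA^0=\F$, then $\CA^\lambda=\F a$, so (IA2) forces every nonzero $\xi\in\Sigma$ to be invertible. If $(0,0)\in\Sigma$, any nonisotropic $x\in\fg_{(0,0)}$ has the inverse $x/(x,x)$.
\end{proof}

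We now prove the main theorem.

\begin{thm}\label{main}
Let $(\fg,T)$ be a tame weakly division IARA with indecomposable root system $R$. Let $\fg$ be graded by an abelian group $\Gamma$ so that (A2) and (A3) hold. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] (A4) is satisfied. In this case put $H=T^0$.
\item[(b)] $R$ has finite rank and $R^0\sub T^0$. In this case let $H$ be saturated, so that $T^0\sub H\sub\fg^0$ and $\dim H/T^0<\infty$.
\end{itemize}
Assume that $R_H^\times\ne\emptyset$, as is the case whenever $\pi(R)^\times\neq\emptyset$. Then $(\hat\fg,\hat H)$ is an IARA with the indecomposable root system \eqref{hatR}. It is weakly division if $\CA^0=\F$, and it is tame if $\Gamma$ is a torsion group.
\end{thm}

\begin{proof}
By \eqref{empty}, $\pi(R)^\times\neq\emptyset$ implies $R_H^\times\ne\emptyset$. The subalgebra $H$ is admissible in $T$ in case (a) and in $T'$ in case (b). Propositions \ref{string} and \ref{core} and Lemma \ref{lift} do not use (A2), so they apply in both cases.

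For $\xi\in\Sigma^\times$, all nonzero elements of $\fg_\xi$ are invertible, by Lemma \ref{A4} or Theorem \ref{division}. By Proposition \ref{core}, $R_H$ is indecomposable and $\Sigma$ has no isolated elements. By Proposition \ref{string}, every element of $\Sigma$ is invertible. Lemma \ref{lift} now shows that $(\hat\fg,\hat H)$ is an IARA with indecomposable root system. The bracket computed in its proof shows that $\hat\fg$ is weakly division if $\CA^0=\F$.

Let $\Gamma$ be torsion. The core $\hat\fg_c$ contains $\beta\otimes1+\epsilon(1,1)\lambda$ whenever $(\beta,\bar\lambda)\in\Sigma^\times$. Taking differences, we see that it contains $\ker\rho$, which spans $\CV$. Since $\CA^\lambda\CA^\mu=\CA^{\lambda+\mu}$, Proposition \ref{core}(i) gives
\[
\hat\fg_c=\CV\oplus\big((\fg_c\otimes\CA)\cap\tilde\fg\big).
\]
By \eqref{perp}, an element centralizing $\hat\fg_c$ is orthogonal to $\CV$. So it has the form $z+v$ with $z\in\tilde\fg$ and $v\in\CV$. For homogeneous $x\in\fg_c$, there is a unit $a$ with $x\otimes a\in\hat\fg_c$. Hence $[z,x\otimes1]=0$ in $\fg\otimes\CA$. It follows that $z\in C_\fg(\fg_c)\otimes\CA\sub\fg_c\otimes\CA$, and so $z+v\in\hat\fg_c$.
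\end{proof}

For torsion $\Gamma$ and $\CA^0=\F$, the resulting algebra is again tame and weakly division with indecomposable root system, so the construction can be iterated.

Next we drop tameness, indecomposability and the condition $R_H^\times\ne\emptyset$. Take $H=T^0$. The main theorem of \cite{AHY} assumes that $\fg_0$ is abelian or that
\begin{itemize}
\item[(A5)] $T^\gamma\ne0$ whenever $0\ne\fg_{(0,\gamma)}\sub\fg_0$.
\end{itemize}
We use the following condition instead.
\begin{itemize}
\item[(A5)$'$] If $0\ne\fg_{(0,\gamma)}\sub\fg_0$, $2\gamma\ne0$, and $(0,\gamma)$ is isolated, then there are commuting elements $x\in\fg_{(0,\gamma)}$ and $y\in\fg_{(0,-\gamma)}$ with $(x,y)\ne0$.
\end{itemize}
It clearly holds if $\fg_0$ is abelian. It also follows from (A5), on taking $x\in T^\gamma$ and $y\in T^{-\gamma}$.

\begin{thm}\label{criterion}
Let $(\fg,T)$ be a division IARA, graded by an abelian group so that (A2)--(A4) hold, and let $H=T^0$. If (A5)$'$ holds, then $(\hat\fg,\hat H)$ is an IARA with root system \eqref{hatR}. If $\CA^0=\F$, then (A5)$'$ is also necessary. Moreover, $\hat R$ is indecomposable if $R$ is, and $\hat\fg_0=\hat H$ if $\fg_0=T$ and $\CA^0=\F$.
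\end{thm}

\begin{proof}
Let $\xi\in\Sigma$. If $\fg_\xi\not\sub\fg_0$, then $\xi$ is invertible by Lemma \ref{A4}. This covers all of $\Sigma^\times$. Otherwise $\xi=(0,\gamma)$. If $2\gamma=0$, the form is nondegenerate on $\fg_\xi$, and a nonisotropic $x\in\fg_\xi$ has the inverse $x/(x,x)$. If $\xi$ is not isolated, it is invertible by Proposition \ref{string}. Condition (A5)$'$ says precisely that the remaining $\xi$ are invertible. Now apply Lemma \ref{lift}, Proposition \ref{core}(i) and \eqref{spaces}.
\end{proof}

As in \cite{N}, an EALA is a split IARA such that $0<\dim T<\infty$, $R$ is indecomposable, $R^0\sub R^\times+R^\times$, and the group $\Z R$ is finitely generated.

\begin{cor}\label{eala}
Let $(\fg,T)$ be a tame EALA over an algebraically closed field, graded by a finite abelian group so that (A2) and (A3) hold and $R^0\sub T^0$. Let $\Lambda=\Z^n$ and $\CA=\F[\Lambda]$, and let $H$ be saturated. Then $(\hat\fg,\hat H)$ is a tame EALA, unless (A4) holds and $\pi(R)^\times=\emptyset$.
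\end{cor}

\begin{proof}
By Proposition \ref{split}, $\fg_{(0,0)}=H$, and so $\hat\fg_0=\hat H$. If $R_H^\times=\emptyset$, then \eqref{empty} shows that we are in the excluded case. Otherwise Theorem \ref{main} applies. The space $\hat H$ is finite dimensional, and $\Z\hat R\sub p(\Z R')\oplus\Lambda$ is finitely generated. Finally, $\hat R^0\sub\hat R^\times+\hat R^\times$ by Proposition \ref{core}(ii), applied to $\hat\fg$ with the trivial grading.
\end{proof}

\section{\bf Examples}

In this section the grading is the eigenspace grading of a finite order automorphism $\sigma$ preserving $T$ and the form. We write $\zeta$ for a primitive cube root of unity, and $e,h,f$ for the standard basis of $\fsl_2$, which carries the trace form.

\begin{ex}\label{positive}
Let $\F=\CC(a,b)$, and let $D$ be the division algebra with generators $i,j$ and relations $i^3=a$, $j^3=b$, $ij=\zeta ji$. Let $\fg=\fsl_n(D)$, $n\ge3$, with the reduced trace form, and let $T$ consist of the traceless diagonal matrices over $\F$. This is a tame division IARA.

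Conjugation by $i$ fixes $T$ pointwise and so satisfies (A4). But $\fg_0$ is not abelian, and (A5) fails because $jE_{11}\in\fg_0$ has nonzero degree. Now compose this automorphism with conjugation by the matrix of the transposition $(1\,2)$. Then (A4) fails, because $E_{12}+E_{21}\in C_{\fg^0}(T^0)$. Theorem \ref{main} applies to both automorphisms, while the theorem of \cite{AHY} applies to neither.
\end{ex}

In the remaining examples $\F=\CC$, $\Lambda=\Z$ and $\CA=\CC[s^{\pm1}]$. We show each time that $\hat\fg$, with its form, is not an IARA for \emph{any} toral subalgebra containing $\widehat{T^0}$.

Such a subalgebra is abelian. So it equals $\hat H$ for a toral subalgebra $H$ of $\fg$ with $T^0\sub H\sub C_{\fg^0}(T^0)$. By (IA1), the form must be nondegenerate on $H$. As in Lemma \ref{lift}, each nonzero homogeneous weight space of $H$ must contain an element $x$ such that $[x,y]\in H$ and $(x,y)\ne0$ for some $y$ in the opposite space.

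\begin{ex}[Tameness]
Let $W$ be the orthogonal sum of a hyperbolic plane $\CC x\oplus\CC y$, with $x,y$ isotropic and $(x,y)=1$, and a three dimensional nondegenerate space $W_1$. Let $z$ be a skew operator with $zx=x$ and $zy=-y$ which is nonzero and nilpotent on $W_1$. Form the double extension \cite{MR} $\mathfrak k=\CC z\oplus W\oplus\CC z^*$, in which $[w,w']=(zw,w')z^*$.

Put $\fg=\fsl_2\oplus\mathfrak k$ and $T=\CC h$. This is a division IARA. Let $\sigma$ multiply $x$ by $\zeta$ and $y$ by $\zeta^{-1}$, and fix the other summands. Then (A4) and (B) hold. The eigenspaces for $\zeta^{\pm1}$ are $\CC x$ and $\CC y$, so $H$ must contain $z^*$. By nondegeneracy, it contains an element with nonzero $z$-coordinate. That element is not diagonalizable on $(W_1\oplus\CC z^*)/\CC z^*$.
\end{ex}

\begin{ex}[Weak division]
Let $B=\CC[u]/(u^3)$, with the form $\ell(ab)$, where $\ell(1)=\ell(u^2)=1$ and $\ell(u)=0$. Then $\fg=\fsl_2\otimes B$ with $T=\CC h$ is a tame IARA. The automorphism $u\mapsto-u$ satisfies (A4) and (B). The ad-diagonalizable elements of $h\otimes B$ lie in $T$, so $H=T$. But the homogeneous weight spaces $\CC e\otimes u$ and $\CC f\otimes u$ have bracket $\CC h\otimes u^2\not\sub H$.
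\end{ex}

\begin{ex}[Isotropic roots]
Let $\fg=(\fsl_2\otimes\CC[t^{\pm1}])\oplus\CC c\oplus\CC d$ be the affine algebra. Let $\sigma$ send $t,c,d$ to $t^{-1},-c,-d$. Then $T^0=\CC h$ and $C_{\fg^0}(T^0)=h\otimes\CC[t+t^{-1}]$, so again $H=\CC h$. If $e\otimes a$ and $f\otimes b$ are nonzero and have degree $\bar1$, then $ab$ is nonzero and vanishes at $t=1$. So their bracket is not in $H$.
\end{ex}

\begin{ex}[Finite rank]
Let $\fg=\fsl_\Z(\CC)\oplus\CC d$, where $\fsl_\Z(\CC)$ consists of the finitary traceless $\Z\times\Z$ matrices and $d=\operatorname{diag}(i)_{i\in\Z}$. Extend the trace form by $(d,x)=\tr(dx)$ and $(d,d)=0$. With $T$ the diagonal part, $\fg$ is a tame split IARA with $R^0=\{0\}$.

Let $\sigma$ be induced by $i\mapsto-i$, and put $s_i=E_{i,-i}+E_{-i,i}$. Then $C_{\fg^0}(T^0)=T^0\oplus\bigoplus_{i>0}\CC s_i$. As $H$ is toral, $[H,d]$ is finite dimensional. So $H\sub T^0+\sum_{0<i\le n}\CC s_i$ for some $n$. For $i>n$, the elements $E_{i0}+E_{-i,0}$ and $E_{0i}+E_{0,-i}$ span opposite homogeneous weight spaces. Their bracket $E_{ii}+E_{-i,-i}-2E_{00}+s_i$ is not in $H$.
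\end{ex}

The last example shows that the condition $R_H^\times\ne\emptyset$ is needed even for tame division IARA's. Let $\fb=\CC z\oplus\CC x$ with $[z,x]=x$, and let $\tau$ be its automorphism $z\mapsto z$, $x\mapsto\zeta x$.

\begin{lem}\label{field}
There are a field $K\supset\CC$, a faithful action of $\fb$ on $K$ by derivations, a compatible action of $\langle\tau\rangle$, and a $\tau$-invariant linear map $\ell:K\to\CC$, such that $z$ is not locally finite on $K$ and
\[
\ell(1)=1,\qquad\ell(\partial a)=\ell(a^{-1}\partial a)=0\quad(\partial\in\fb,\ 0\neq a\in K).
\]
\end{lem}

\begin{proof}
Let $M=U(\fb)$ be the left regular module, with basis $u_1,u_2,\dots$. Let $K$ be the fraction field of the symmetric algebra of $M$. Both $\fb$ and $\tau$ act on $K$, and only $\ell$ remains to be constructed.

Take indeterminates $p_i,w_i$, and put
\[
P=\CC(p_1,p_2,\dots),\qquad \CO=\bigcup_nP[[w_1,\dots,w_n]].
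\]
The substitution $u_i=p_i+w_i$ sends nonzero polynomials to units, so it embeds $K$ in $\CO$. Let $F_i$ be the derivative of $F\in\CO$ with respect to $w_i$. The formula $\partial F=\sum_iF_i\,\partial(u_i)$ extends the action of $\fb$ to $\CO$. The formal Poincar\'e lemma gives an exact sequence of $\fb$-modules
\[
0\longrightarrow\CO/P\longrightarrow\CO\otimes M\longrightarrow\CO\otimes M\otimes M.
\]
Its maps are $F\mapsto\sum_iF_i\otimes u_i$ and $F\otimes m\mapsto\sum_iF_i\otimes(u_i\otimes m-m\otimes u_i)$.

The last two modules are free, because the tensor product of any module with $U(\fb)$ is free. The global dimension of $U(\fb)$ is $\dim\fb=2$ \cite[Chapter XIII]{CE}. Hence $\CO/P$ is projective, and there is a $\fb$-linear projection $\CO\to P$. Compose it with a linear map $P\to\CC$ fixing $1$. We obtain $\ell$ with $\ell(1)=1$ and $\ell(\fb\CO)=0$.

If $0\neq a\in K$ has constant term $a_0$, then $a^{-1}\partial a=\partial\log(a/a_0)\in\fb\CO$. Finally, restrict $\ell$ to $K$ and average it over $\langle\tau\rangle$. This preserves the displayed identities.
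\end{proof}

\begin{ex}[Nonisotropic roots]
Put $A=K[t^{\pm1}]$, and extend $\ell$ by $\ell(Kt^n)=0$ for $n\ne0$. Let $\fb$ annihilate $t$, and put $d=t\frac{d}{dt}$ and $\fd=\fb\oplus\CC d$. Let $z^*,x^*,c$ be the basis of $\fd^\star$ dual to $z,x,d$. Form the double extension
\[
\fg=(\fsl_2\otimes A)\oplus\fd^\star\oplus\fd
\]
with respect to the form $\tr(uv)\ell(ab)$. Thus $\fd$ acts naturally on the first two summands, $\fd^\star$ centralizes them, and
\[
[u\otimes a,v\otimes b]=[u,v]\otimes ab+\tr(uv)\psi_{a,b},\qquad\psi_{a,b}(\partial)=\ell(\partial(a)b).
\]
For $T=\CC h\oplus\CC c\oplus\CC d$, the root system is $R=\{0,\pm h\}+\Z c$. If $0\ne a\in Kt^n$, Lemma \ref{field} gives
\[
[e\otimes a,f\otimes a^{-1}]=h+nc,\qquad[h\otimes a,h\otimes a^{-1}]=2nc.
\]
So $\fg$ is a division IARA. Since $\fd$ acts faithfully on $A$, the $\psi_{a,b}$ span $\fd^\star$. Hence $\fg_c=(\fsl_2\otimes A)\oplus\fd^\star$, and its centralizer is $\fd^\star$. Thus $\fg$ is tame.

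Let $\omega$ fix $\fb\oplus\fd^\star$ pointwise and act on the rest of $\fg$ by
\begin{align*}
e\otimes a&\mapsto f\otimes at,& f\otimes a&\mapsto e\otimes at^{-1},\\
h\otimes a&\mapsto-h\otimes a+\ell(a)c,& d&\mapsto d+\tfrac12h-\tfrac14c.
\end{align*}
Using $\psi_{at,bt^{-1}}=\psi_{a,b}+\ell(ab)c$, one checks that $\omega$ is an isometric automorphism of order two. It commutes with the automorphism of $\fg$ induced by $\tau$. Put $\sigma=\omega\tau$. Then $\pi(c)=c$ and $\pi(\pm h+nc)=(n\pm\frac12)c\neq0$. So $C_\fg(T^0)=\fg_0$, conditions (A4) and (B) hold, and $\pi(R)^\times=\emptyset$.

Now
\[
\fg_0=\{h\otimes a-\tfrac12\ell(a)c\mid a\in K\}\oplus T^0\oplus\fb\oplus\CC z^*\oplus\CC x^*,
\]
and $\omega$ acts as $-1$ on the first summand and as $1$ on the others. Hence $C_{\fg^0}(T^0)=T^0\oplus\CC z\oplus\CC z^*$, and the eigenspaces of $\sigma$ on $\fg_0$ for $\zeta^{\pm1}$ are $\CC x$ and $\CC x^*$. Therefore $H$ must contain $[x,x^*]=z^*$, and by nondegeneracy it must contain $z$. This is impossible, since $\ad z$ is not locally finite.
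\end{ex}

\begin{thebibliography}{AHY}

\bibitem[ABP]{ABP} B. Allison, S. Berman and A. Pianzola, \emph{Covering algebras I: Extended affine Lie algebras}, J. Algebra \textbf{250} (2002), 485--516; arXiv:math/0103133.

\bibitem[AH]{AH} B. Allison and W. Hein, \emph{Isotopes of some nonassociative algebras with involution}, J. Algebra \textbf{69} (1981), 120--142.

\bibitem[AFI]{AFI} S. Azam, A. Farahmand Parsa and M. Izadi Farhadi, \emph{Integral structures in extended affine Lie algebras}, arXiv:2106.09414.

\bibitem[AHY]{AHY} S. Azam, S. R. Hosseini and M. Yousofzadeh, \emph{Extended affinization of invariant affine reflection algebras}, Osaka J. Math. \textbf{50} (2013), 1039--1072; arXiv:1105.1679.

\bibitem[CE]{CE} H. Cartan and S. Eilenberg, \emph{Homological Algebra}, Princeton University Press, 1956.

\bibitem[EK]{EK} A. Elduque and M. Kochetov, \emph{Almost fine gradings on algebras and classification of gradings up to isomorphism}, arXiv:2308.07230.

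\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ko]{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Ks]{Ks} A. I. Kostrikin, \emph{Around Burnside}, Springer, 1990.

\bibitem[L]{L} O. Loos, \emph{Diagonalization in Jordan pairs}, J. Algebra \textbf{143} (1991), 252--268.

\bibitem[LN]{LN} O. Loos and E. Neher, \emph{Locally finite root systems}, Mem. Amer. Math. Soc. \textbf{171} (2004), no.~811.

\bibitem[MR]{MR} A. Medina and Ph. Revoy, \emph{Alg\`ebres de Lie et produit scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 553--561.

\bibitem[Na]{Na} K. Naoi, \emph{Multiloop Lie algebras and the construction of extended affine Lie algebras}, J. Algebra \textbf{323} (2010), 2103--2129; arXiv:0807.2019.

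\bibitem[N]{N} E. Neher, \emph{Extended affine Lie algebras and other generalizations of affine Lie algebras -- a survey}, in: Developments and Trends in Infinite-Dimensional Lie Theory, Progr. Math. \textbf{288}, Birkh\"auser, 2011, 53--126; arXiv:0805.3460.

\end{thebibliography}
\end{document}
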